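\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Proof of the Capacity Theorem for\\ Information-Theoretic Secure Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure aggregation, a server learns the sum of the inputs of $N$ users and nothing more, even if it colludes with $T$ of them. Yi, Zhu, Wan, and Tang determined the cost of this task when the users must create their own keys and deliver them to one another. Per symbol of the sum, the users need $\frac{N(N-1)}{N-T}$ symbols of randomness, the same amount of key communication, and $N$ uploaded symbols. We give a self-contained proof of this theorem in about one page. For achievability, one translation of the key matrix establishes security, with no rank criterion and no entropy calculation. For the converse, the server's own decoder recovers each input from its upload and the transmitted keys, after which one application of the chain rule gives both key bounds. The proof covers all parameters and all schemes, linear or not. It also yields the explicit pairwise-key construction with input length $N-T$ over every field of size at least $N$.
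\end{abstract}

\section{Introduction}\label{sec:intro}
In federated learning, a server trains a model by repeatedly adding up updates that users compute from their own data \cite{mcmahan}. A single update can reveal much about the data behind it \cite{leakage}, so the server should see only the sum. Secure aggregation \cite{bonawitz} achieves this in two phases. The users first set up correlated keys, and then upload their updates under masks that cancel in the sum.

Most information-theoretic work on this problem takes the keys as given. Zhao and Sun \cite{zhaosun} found the optimal rates against $T$ colluding users when the keys come from a trusted dealer, and also when every group of users of a fixed size shares an independent key. User dropouts are treated in \cite{dropouts,groupwise}. Yi, Zhu, Wan, and Tang \cite{yzwt} instead let the users generate and distribute arbitrary keys, charged them for doing so, and found the capacity region. Their theorem is the subject of this paper.

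The closest later work is that of Sun \cite{sun}, who allows the users to exchange input-dependent messages over many rounds. In his model the optimal communication rate among the users is again $\frac{N(N-1)}{N-T}$, while the randomness rate falls to $\frac{T(N-1)}{N-T}$. His converse method can be adapted to the model of \cite{yzwt}. His schemes route masked inputs through other users, which that model does not permit. Zhu, Wan, and Caire \cite{zwc} study the cost of key distribution in the presence of dropouts.

The existing arguments spend their effort in three places.
\begin{itemize}
\item \emph{Security is verified through ranks.} In \cite{yzwt}, an appendix of entropy calculations reduces security to a rank criterion (Proposition~1 there), which is then checked by factoring a block matrix (Lemma~1 there). The schemes of \cite{zhaosun} and \cite{sun} also rest on full-rank arguments.
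\item \emph{Recovery of the inputs is proved indirectly.} Both converses need the fact that the messages at a user determine its input. Both first prove a conditional independence statement and then use it in an entropy calculation \cite[Lemma~4]{yzwt}, \cite[Lemma~1]{sun}.
\item \emph{The key bound takes two further stages.} The first bounds the entropy of the messages hidden from a coalition, given those it sees \cite[Lemma~5]{yzwt}. The second combines these bounds by an inequality of Han--Shearer type. In \cite{yzwt} this is done by splitting over senders, passing to complements, and subtracting binomial sums. In \cite[Lemma~2]{sun} it is a conditional Shearer lemma together with its form for complements.
\end{itemize}

The contribution of this paper is a proof that replaces each of these by a direct step.
\begin{enumerate}
\item We write the scheme as $\mathbf X=\mathbf W+\mathbf V\mathbf Z$. Any change of inputs that must stay hidden is absorbed by adding a constant matrix to $\mathbf Z$. The only algebraic fact needed is that a square Vandermonde matrix is invertible.
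\item We recover each input by a formula. Whoever knows the transmitted keys can simulate the other users with input zero and run the server's decoder.
\item We obtain both key bounds from the single chain of inequalities \eqref{eq:chain}, by applying the chain rule directly under the view of a random coalition. No coalition lemma, complements, or binomial identities are needed.
\end{enumerate}

The theorems are due to \cite{yzwt}, and the underlying ideas have precedents. The scheme is an instance of the construction in \cite{yzwt}. It can also be seen as the Vandermonde randomness extraction of Damg{\aa}rd and Nielsen \cite{dn}, applied to additive sharings of zero. Proving secrecy by shifting a uniform key is the classical argument for the one-time pad \cite{shannon}. The statement of our Lemma~\ref{lem:recover} is \cite[Lemma~4]{yzwt}, and Sun traces such statements to \cite{ck,bdpv,gis}. Our proof of it uses cut-and-paste \cite{kn}, in the manner of the residual-function attack on non-interactive protocols \cite{hlp}. Averaging over coalitions is common to \cite{yzwt}, \cite{sun}, and this paper, and comparing chain-rule terms is the standard way to prove the inequalities of Han and Shearer \cite{han,cgfs}. None of these works is used as a black box.

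Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the theorems. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:concl} concludes.

\subsubsection*{Notation}
We write $[N]=\{1,\ldots,N\}$. Matrices are boldface, $\mathbf I_k$ is the $k\times k$ identity, and $\mathbf 1$ is the all-one column vector of length $N$. Random variables are discrete, and entropies are in base $q$.

\section{Problem Formulation}\label{sec:model}
We use the model of \cite{yzwt}. Each of its conditions of the form $H(A|B)=0$ is stated here in the equivalent form that $A$ is a function of $B$ with probability one.

There are a server and $N\ge2$ users, joined by private channels. All follow the protocol, but the server may pool its information with up to $T$ users, where $0\le T\le N-2$. Throughout,
\[
k\triangleq N-T\ge 2 .
\]
User $n$ has an input $W_n$, uniform on $\F_q^L$, and a local key $Z_n$ with an arbitrary distribution of finite entropy. The $2N$ variables $W_1,\ldots,W_N,Z_1,\ldots,Z_N$ are mutually independent. Let $\mathbf W$ be the $L\times N$ matrix with columns $W_1,\ldots,W_N$, and let $W_{sum}\triangleq\mathbf W\mathbf 1$. A scheme has two phases.
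\begin{itemize}
\item \emph{Key distribution phase:} User $n$ sends to each user $m\ne n$ a key $Z_{n,m}$, which is a function of $Z_n$.
\item \emph{Input aggregation phase:} User $n$ uploads $X_n=f_n\big(W_n,Z_n,(Z_{m,n})_{m\ne n}\big)$ to the server, where $f_n$ is any function.
\end{itemize}
The \emph{view} of the server and a coalition $\cT\subseteq[N]$ is
\[
U_{\cT}\triangleq\big((X_n)_{n\in[N]},\ (Z_n)_{n\in\cT},\ (Z_{m,n})_{n\in\cT,\,m\ne n}\big).
\]
It determines every key that a member of $\cT$ sends or receives. A scheme must meet two requirements.
\begin{itemize}
\item \textbf{Correctness:} There is a decoder $g$ such that, with probability one,
\begin{equation}\label{eq:correct}
g(X_1,\ldots,X_N)=W_{sum}.
\end{equation}
\item \textbf{Security:} For every $\cT\subseteq[N]$ with $|\cT|\le T$,
\begin{equation}\label{eq:secure}
I\big(\mathbf W;U_{\cT}\,\big|\,W_{sum},(W_n)_{n\in\cT}\big)=0.
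\end{equation}
\end{itemize}
Its key rate, key-distribution communication rate, and aggregation communication rate are
\[
R_Z\triangleq\frac1L\sum_{n}H(Z_n),\qquad
R_K\triangleq\frac1L\sum_{n}\sum_{m\ne n}H(Z_{n,m}),\qquad
R_A\triangleq\frac1L\sum_{n}H(X_n).
\]

\begin{Definition}[Capacity Region]
A triple of real numbers is \emph{achievable} if, for some $L$, there is a correct and secure scheme whose rates $(R_Z,R_K,R_A)$ are componentwise at most that triple. The \emph{capacity region} $\mathcal R^*$ is the closure of the set of achievable triples.
\end{Definition}

\section{Main Results}\label{sec:results}
We prove the main theorem of \cite{yzwt} and its two refinements, for all $N\ge2$ and $0\le T\le N-2$.

\begin{Theorem}\label{thm:capacity}
Over every finite field $\F_q$,
\[
\mathcal R^*=\left\{(R_Z,R_K,R_A)\in\mathbb R^3:\ R_Z\ge\frac{N(N-1)}{N-T},\ \ R_K\ge\frac{N(N-1)}{N-T},\ \ R_A\ge N\right\}.
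\]
\end{Theorem}

The proof explains two features of this region.
\begin{itemize}
\item The numerator $N(N-1)$ counts ordered pairs of users. One key symbol per ordered pair protects $N-T$ input symbols per user.
\item The bounds on $R_Z$ and $R_K$ agree because both come from one bound on the joint entropy of the transmitted keys.
\end{itemize}

\begin{Theorem}\label{thm:explicit}
If $q\ge N$, an explicit linear scheme with $L=N-T$ attains the corner point $\big(\frac{N(N-1)}{N-T},\frac{N(N-1)}{N-T},N\big)$.
\end{Theorem}

\begin{Theorem}\label{thm:pairwise}
The scheme in Theorem~\ref{thm:explicit} can be chosen to use only pairwise keys: each pair of users shares one key, these keys are mutually independent, and each upload depends only on its sender's input and pairwise keys.
\end{Theorem}

\section{Proof of Theorems \ref{thm:capacity}--\ref{thm:pairwise}: Achievability}\label{sec:ach}
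It suffices to attain the corner point when $q\ge N$. Indeed, for any $q$ and any $s$ with $q^s\ge N$, we may identify $\F_q^s$ with $\F_{q^s}$ as additive groups and run the scheme over $\F_{q^s}$. This multiplies $L$ and all entropies by $s$, so the rates do not change.

\subsection{Explicit Construction of the Scheme}
Let $L=k$ and fix distinct $\alpha_1,\ldots,\alpha_N\in\F_q$. Let $\mathbf V$ be the $k\times N$ matrix with columns $\mathbf v_n=(1,\alpha_n,\ldots,\alpha_n^{k-1})^{\top}$. Any $k$ of its columns form an invertible Vandermonde matrix.

User $n$ draws $N-1$ independent uniform symbols $Z_n=(Z_{n,m})_{m\ne n}$, sends $Z_{n,m}$ to user $m$, and sets $Z_{n,n}\triangleq-\sum_{m\ne n}Z_{n,m}$. The matrix $\mathbf Z=(Z_{n,m})_{n,m\in[N]}$ is then uniform on the additive group
\[
\mathcal G\triangleq\{\mathbf A\in\F_q^{N\times N}:\mathbf A\mathbf 1=\mathbf 0\},
\]
and user $n$ knows its $n$-th row and $n$-th column. The upload $X_n$ is the $n$-th column of
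\begin{equation}\label{eq:scheme}
\mathbf X=\mathbf W+\mathbf V\mathbf Z .
\end{equation}

The scheme is correct because $\mathbf X\mathbf 1=\mathbf W\mathbf 1$. It generates and sends $N(N-1)$ key symbols and uploads $Nk$ symbols, so its rates are those of the corner point. Written out, \eqref{eq:scheme} is
\[
X_n=W_n+\sum_{m\ne n}\big(Z_{m,n}\mathbf v_m-Z_{n,m}\mathbf v_n\big).
\]
Thus it uses only the independent pairwise keys $(Z_{n,m},Z_{m,n})$, as Theorem~\ref{thm:pairwise} requires. Only security remains.

\subsection{Security by Translation of the Keys}
A small case shows the idea.

\begin{Example}
Let $N=q=3$, $T=1$, $(\alpha_1,\alpha_2,\alpha_3)=(0,1,2)$, and $\cT=\{3\}$. Subtract $(a,b)^{\top}$ from $W_1$ and add it to $W_2$. If we also add $b-a$ to $Z_{1,2}$ and $b$ to $Z_{2,1}$, then no upload changes. User~3 sees neither of these two keys, and they are still independent and uniform.
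\end{Example}

\begin{Lemma}\label{lem:shift}
Let $|\cT|\le T$, and let $\mathbf w,\mathbf w'\in\F_q^{k\times N}$ satisfy $\mathbf w\mathbf 1=\mathbf w'\mathbf 1$ and agree in the columns indexed by $\cT$. Then $U_{\cT}$ has the same distribution on input $\mathbf w$ as on input $\mathbf w'$.
\end{Lemma}
\begin{IEEEproof}
Choose $k$ columns of $\mathbf V$ with indices outside $\cT$, invert the matrix they form, and pad the inverse with zero rows. This gives an $N\times k$ matrix $\mathbf B$ with $\mathbf V\mathbf B=\mathbf I_k$ whose rows in $\cT$ are zero. Put $\mathbf D\triangleq\mathbf B(\mathbf w-\mathbf w')$, so that
\[
\mathbf w+\mathbf V\mathbf Z=\mathbf w'+\mathbf V(\mathbf Z+\mathbf D).
\]
The rows of $\mathbf D$ in $\cT$ vanish because those of $\mathbf B$ do. Its columns in $\cT$ vanish because those of $\mathbf w-\mathbf w'$ do. Hence $(\mathbf w,\mathbf Z)$ and $(\mathbf w',\mathbf Z+\mathbf D)$ produce the same view. Finally, $\mathbf D\mathbf 1=\mathbf 0$, so $\mathbf Z+\mathbf D$ is again uniform on $\mathcal G$.
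\end{IEEEproof}

Since $\mathbf Z$ is independent of $\mathbf W$, the lemma says that the conditional distribution of $U_{\cT}$ given $\mathbf W$ depends only on $W_{sum}$ and $(W_n)_{n\in\cT}$. This is \eqref{eq:secure}, and it holds for any distribution of the inputs. Theorems~\ref{thm:explicit} and~\ref{thm:pairwise} and the achievability part of Theorem~\ref{thm:capacity} follow.

\subsection{Comparison with Earlier Pairwise-Key Schemes}
Pairwise masking as in \cite{bonawitz} has key rate $\frac{N(N-1)}2$ for every $T$. Zhao and Sun \cite{zhaosun} reach $\frac{N(N-1)}{N-T}$ with randomly chosen encoding matrices, and \cite{yzwt} does so explicitly. Equation~\eqref{eq:scheme} is the construction of \cite{yzwt} with its matrices $\mathbf G_n$ set to the identity. There the keys are stacked into one vector, and security is checked on submatrices of an $Nk\times N(N-1)$ block matrix. Keeping the keys in a square matrix removes that step. The masking acts on the left of $\mathbf Z$, while summing over users and selecting the columns in $\cT$ act on the right, so inverting one $k\times k$ matrix is enough.

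\section{Proof of Theorem \ref{thm:capacity}: Converse}\label{sec:conv}
Fix any correct and secure scheme. List the $N(N-1)$ transmitted keys $Z_{n,m}$, $n\ne m$, in a fixed order as $K=(K_1,\ldots,K_{N(N-1)})$, and write $K_{<i}=(K_1,\ldots,K_{i-1})$. All three bounds rest on one lemma.

\begin{Lemma}\label{lem:recover}
For each $n\in[N]$, the input $W_n$ is a function of $(X_n,K)$.
\end{Lemma}
\begin{IEEEproof}
Given $K$, choose for each $m\ne n$, by a fixed rule, a value $\hat Z_m$ in the support of $Z_m$ that produces the keys sent by user $m$. The simulated upload $\hat X_m\triangleq f_m\big(0,\hat Z_m,(Z_{\ell,m})_{\ell\ne m}\big)$ is then a function of $K$.

Consider the execution in which user $n$ keeps its actual input and local key, while every other user $m$ has input $0$ and local key $\hat Z_m$. It has positive probability, because all inputs and local keys are independent and the inputs are uniform. Its transmitted keys are still $K$, so user $n$ uploads $X_n$ and each other user $m$ uploads $\hat X_m$. Its inputs sum to $W_n$. Hence \eqref{eq:correct} gives
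\[
W_n=g\big(\hat X_1,\ldots,\hat X_{n-1},X_n,\hat X_{n+1},\ldots,\hat X_N\big),
\]
which is a function of $(X_n,K)$.
\end{IEEEproof}

\subsection{Proof of $R_A\ge N$}
By Lemma~\ref{lem:recover} and the independence of $W_n$ and $K$,
\[
H(X_n)\ge H(X_n|K)\ge H(W_n|K)=L .
\]
Summing over $n$ gives $R_A\ge N$.

\subsection{Proof of $R_K\ge\frac{N(N-1)}{N-T}$ and $R_Z\ge\frac{N(N-1)}{N-T}$}
Let $\E$ denote the average over a uniformly chosen coalition $\cT$ of size $T$. Two given users both lie outside $\cT$ with probability $p\triangleq\frac{k(k-1)}{N(N-1)}$. We have
\begin{equation}\label{eq:chain}
\begin{aligned}
(k-1)L&\overset{(a)}{\le}\E\,H(\mathbf W|U_{\cT})
\overset{(b)}{\le}\E\,H(K|U_{\cT})
=\sum_i\E\,H(K_i|K_{<i},U_{\cT})\\
&\overset{(c)}{\le}p\sum_iH(K_i|K_{<i})=p\,H(K).
\end{aligned}
\end{equation}
The equalities are the chain rule, and the inequalities hold for the following reasons.
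\begin{itemize}
\item[$(a)$] Given $W_{sum}$ and $(W_n)_{n\in\cT}$, the matrix $\mathbf W$ is uniform on $q^{(k-1)L}$ values. By \eqref{eq:secure}, therefore, $H\big(\mathbf W|U_{\cT},W_{sum},(W_n)_{n\in\cT}\big)=(k-1)L$. Dropping conditions cannot lower this entropy.
\item[$(b)$] The view contains all uploads, so $\mathbf W$ is a function of $(K,U_{\cT})$ by Lemma~\ref{lem:recover}.
\item[$(c)$] If the sender or the receiver of $K_i$ is in $\cT$, then $H(K_i|K_{<i},U_{\cT})=0$. The remaining case has probability $p$, and there this entropy is at most $H(K_i|K_{<i})$.
\end{itemize}
Since $k\ge2$, we may divide \eqref{eq:chain} by $p$ to obtain
\[
H(K)\ge\frac{N(N-1)}{N-T}\,L .
\]
Now $LR_K=\sum_iH(K_i)\ge H(K)$. Also $LR_Z=\sum_nH(Z_n)\ge H(K)$, because $K$ is a function of $(Z_1,\ldots,Z_N)$. This proves both key bounds. All three bounds persist under closure, so Theorem~\ref{thm:capacity} is proved.

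\section{Conclusion}\label{sec:concl}
We have proved the capacity theorem of Yi, Zhu, Wan, and Tang, with its explicit pairwise-key construction, from two elementary observations. In the Vandermonde scheme, shifting the keys among the non-colluding users hides any change of their inputs that preserves the sum. In every scheme, the transmitted keys let the server's decoder extract each input. The first observation gives security, and the second gives the lower bounds through the chain rule. It would be interesting to know whether the problem with user dropouts \cite{zwc} admits an equally short treatment.

\end{document}
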